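# Convolutions of Goss L-series by Lagrange interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** W.-C. Huang expressed the Goss $L$-functions of tensor products, symmetric squares and alternating squares of Drinfeld modules as convolution series of Rankin–Selberg type. We give a short proof from the definitions. The arithmetic comes from evaluating additive polynomials on torsion points. All the convolution identities come from one Lagrange interpolation, in which the zeta factor is the value at $0$. We also give short proofs of Huang's formulas for special values, logarithms and regulators.

## 1. The theorem

Let $A=\mathbb F_q[\theta]$, of characteristic $p$, and let $A_+$ be its set of monic elements. Put $K=\mathbb F_q(\theta)$ and $K_\infty=\mathbb F_q((1/\theta))$, with $|\theta|=q$. The letter $f$ denotes a monic prime of $A$. Fix Drinfeld modules
$$\phi_t=\theta+\kappa_1\tau+\dots+\kappa_r\tau^r,\qquad \psi_t=\theta+\eta_1\tau+\dots+\eta_\ell\tau^\ell$$
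over $A$, with $\kappa_r,\eta_\ell\in\mathbb F_q^\times$ and $2\le r\le \ell$. Put $\chi_\phi(a)=((-1)^{r+1}\kappa_r)^{\deg a}$, and define $\chi_\psi$ likewise.

A $t$-module $E$ over $A$ is given by a matrix $E_t\in\mathrm{Mat}_e(A[\tau])$ whose constant term $\partial E_t$ is $\theta$ plus a nilpotent matrix. Its motive $M_E$ is the left $A[\tau]$-module of row vectors, with $t\cdot m=mE_t$.

By definition, $\phi\otimes\psi$ has motive $M_\phi\otimes_{A[t]}M_\psi$, with $\tau$ acting diagonally. The motives of $\mathrm{Sym}^2\phi$ and $\bigwedge^2\phi$ are the $+1$ and $-1$ eigenspaces of the flip on $M_\phi\otimes_{A[t]} M_\phi$. Like Huang, we assume $p\ne2$ whenever these two modules appear.

Let $P^\vee_{E,f}$ be the characteristic polynomial of Frobenius at $f$ on the dual of the $\mathfrak l$-adic Tate module of $E$, with $t$ replaced by $\theta$. Here $\mathfrak l\neq f(t)$ is a monic prime of $\mathbb F_q[t]$. Set
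$$L(E^\vee,s)=\prod_f\prod_\omega(1-\omega f^{-s})^{-1},\qquad L(A,\chi,s)=\sum_{a\in A_+}\frac{\chi(a)}{a^s},$$
where $\omega$ runs over the roots of $P^\vee_{E,f}$ with multiplicity.

Let $\alpha=(\alpha_1,\dots,\alpha_r)$ and $\beta=(\beta_1,\dots,\beta_\ell)$ be the roots of $P^\vee_{\phi,f}$ and $P^\vee_{\psi,f}$. Define a multiplicative function on $A_+^{r-1}$ by
$$\mu_\phi(f^{k_1},\dots,f^{k_{r-1}})=f^{k_1+\dots+k_{r-1}}s_\lambda(\alpha),\qquad \lambda_i=k_i+\dots+k_{r-1},\quad\lambda_r=0,$$
where $s_\lambda$ is the Schur polynomial. Define $\mu_\psi$ likewise. For $\mathbf a=(a_1,\dots,a_k)$ write
$$\pi(\mathbf a)=a_1a_2\cdots a_k,\qquad \nu(\mathbf a)=a_1a_2^2\cdots a_k^k.$$

**Theorem A (Huang).** *For every integer $s\ge0$, the following series converge in $K_\infty$ and the identities hold.*

*(a) If $r=\ell$, then*
$$L((\phi\otimes\psi)^\vee,s)=L(A,\chi_\phi\chi_\psi,rs+2)\sum_{\mathbf a\in A_+^{r-1}}\frac{\mu_\phi(\mathbf a)\mu_\psi(\mathbf a)}{\pi(\mathbf a)^2\nu(\mathbf a)^s}.$$

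*(b) If $r<\ell$, then*
$$L((\phi\otimes\psi)^\vee,s)=\sum_{\mathbf a\in A_+^{r}}\frac{\chi_\phi(a_r)\mu_\phi(a_1,\dots,a_{r-1})\mu_\psi(a_1,\dots,a_r,1,\dots,1)}{\pi(\mathbf a)^2\nu(\mathbf a)^s}.$$

*(c) If $p\ne2$, then*
$$L((\mathrm{Sym}^2\phi)^\vee,s)=L(A,\chi_\phi^2,rs+2)\sum_{\mathbf a\in A_+^{r-1}}\frac{\mu_\phi(a_1^2,\dots,a_{r-1}^2)}{\pi(\mathbf a)^2\nu(\mathbf a)^s}.$$

*(d) If $p\ne2$, then*
$$L(({\textstyle\bigwedge^2}\phi)^\vee,s)=L(A,\chi_\phi,\tfrac{rs}2+1)\sum_{\substack{\mathbf a\in A_+^{r-1}\\ a_i=1\text{ for odd }i}}\frac{\mu_\phi(\mathbf a)}{\pi(\mathbf a)\nu(\mathbf a)^{s/2}},$$
*where the factor before the sum is omitted if $r$ is odd, and $\nu(\mathbf a)^{1/2}=a_2a_4^2\cdots$.*

References to [H] are to the arXiv version of August 2023. There the series in (d) is printed with exponent $s$ in place of $s/2$. This is a misprint: Huang's own local computation gives $s/2$, and §4 contains a counterexample to the printed form.

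### Previous work

The only earlier proof I know is Huang's. It rests on:

- Anderson's theory of purity, to construct the modules;
- Hamahata's theorems on their Tate modules [Ha];
- the theorems of Takahashi [T], Gekeler [G] and Hsia–Yu [HY] on Frobenius eigenvalues, and the estimates for $\mu_\phi$ in [HP];
- Cauchy's identity, Bump's variant of it, and two identities of Littlewood, each applied separately.

### What is new

The proof of Theorem A in §§2–4 assumes none of these results. It still compares Euler factors, but it uses only linear algebra and the elementary facts underlying the definition of a Tate module. One induction gives all four symmetric function identities, zeta factors included. One evaluation map gives everything needed about Frobenius.

The techniques have precedents. The evaluation map is Anderson's [A]. Computing Frobenius on the motive is standard; see [CG, CL]. Induction on the number of variables in sums of Schur-type functions appears in Macdonald [M, Ch. III] and Bressoud [B]. The contribution here is the short, uniform and complete proof.

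Sections 5 and 6 are not needed for Theorem A. They recover the other results in Huang's introduction, quoting only Fang's class formula and the existence and uniqueness of the entire exponential. In particular, a telescoping sum replaces his use of dual motives, Anderson's exponentiation theorem and the Hartl–Juschka isomorphism. Two of his three regulator formulas turn out to need no degree hypothesis.

## 2. One interpolation

Let $x=(x_1,\dots,x_n)$ and $X=x_1\cdots x_n$. Let $\hat x_k$ be $x$ with $x_k$ omitted. For a partition $\lambda$ with at most $n$ nonzero parts,
$$s_\lambda(x)=\det\big(x_j^{\lambda_i+n-i}\big)\Big/\prod_{i<j}(x_i-x_j).$$
For longer partitions, $s_\lambda(x)=0$. This is a symmetric polynomial over $\mathbb Z$, homogeneous of degree $|\lambda|=\sum\lambda_i$. Clearly
$$s_{\lambda+(1,\dots,1)}(x)=Xs_\lambda(x).\tag{1}$$
If $\lambda_n=0$, the last row of the determinant consists of ones. Expanding along it gives
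$$s_\lambda(x)=\sum_k w_k\,s_\lambda(\hat x_k),\qquad w_k=\prod_{j\ne k}\frac{x_j}{x_j-x_k}.\tag{2}$$
The $w_k$ are exactly the Lagrange weights for evaluation at $0$:
$$\sum_k w_k\,g(x_k)=g(0)\qquad\text{for every polynomial $g$ of degree}<n.\tag{3}$$

Consider the following three sets of data. In the first, $y=(y_1,\dots,y_m)$ with $m\le n$. We put $Y=y_1\cdots y_n$ if $m=n$, and $Y=0$ if $m<n$.

| Case | $D(x)$ | $c_\lambda$ | $Z$ |
|---|---|---|---|
| $\otimes$ | $\prod_{i,j}(1-x_iy_j)$ | $s_\lambda(y)$ | $XY$ |
| $\mathrm{Sym}$ | $\prod_{i\le j}(1-x_ix_j)$ | $1$ if all $\lambda_i$ are even, else $0$ | $X^2$ |
| $\bigwedge$ | $\prod_{i<j}(1-x_ix_j)$ | $1$ if $\lambda_{2i-1}=\lambda_{2i}$ for all $i$, else $0$ | $X$ for even $n$, $0$ for odd $n$ |

**Lemma 1.** *In each case, as formal power series over $\mathbb Z$,*
$$D(x)\sum_{\lambda_n=0}c_\lambda s_\lambda(x)=1-Z.$$

*Proof.* Let $S(x)=\sum_\lambda c_\lambda s_\lambda(x)$, summed over all partitions. Subtracting $\lambda_n$ from $\lambda_1,\dots,\lambda_n$ and using (1) gives
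$$S(x)=(1-Z)^{-1}\sum_{\lambda_n=0}c_\lambda s_\lambda(x).$$
So the lemma is equivalent to $DS=1$. This is trivial when there are no variables. In case $\otimes$ it is symmetric in $x$ and $y$, so the restriction $m\le n$ loses nothing.

Induct on the total number of variables, with the $x_i-x_j$ inverted. By (2) and the induction hypothesis,
$$D(x)\sum_{\lambda_n=0}c_\lambda s_\lambda(x)=\sum_kw_k\,\frac{D(x)}{D(\hat x_k)}.$$
By (3), it suffices to find $g$ of degree $<n$ with $g(x_k)=D(x)/D(\hat x_k)$ and $g(0)=1-Z$.

Let $R(z)=\prod_i(x_i-z)$. In case $\otimes$, take
$$g(z)=\prod_j(1-zy_j)-YR(z),$$
whose coefficient of $z^n$ vanishes. In case $\mathrm{Sym}$, take the same polynomial with $y=x$. In case $\bigwedge$, let $\epsilon\in\{0,1\}$ have the parity of $n$, and take
$$g(z)=\frac{\prod_j(1-zx_j)-(-z)^\epsilon R(z)}{1-z^2}.$$
The numerator vanishes at $z=\pm1$, because there $1-zx_j=-z(x_j-z)$. So $g$ is a polynomial of degree at most $n+\epsilon-2<n$.

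In each case the required values follow from $R(x_k)=0$ and $R(0)=X$. ∎

## 3. One evaluation map

We first check that the three $t$-modules exist over $A$. The bases below are the ones Huang uses, so we obtain exactly his models.

**Lemma 2.** *The module $M_\phi\otimes_{A[t]}M_\psi$ has the $A[\tau]$-basis*
$$1\otimes\tau^j\quad(0\le j<\ell),\qquad \tau^i\otimes1\quad(1\le i\le r).$$
*If $\psi=\phi$ and $p\neq 2$, the two eigenspaces of the flip have the $A[\tau]$-bases*
$$\tfrac12(1\otimes\tau^i+\tau^i\otimes1)\quad(0\le i\le r),\qquad \tfrac12(1\otimes\tau^i-\tau^i\otimes1)\quad(0<i<r).$$

*Proof.* The element $t^n\cdot\tau^i\in M_\phi$ has $\tau$-degree $nr+i$ and unit leading coefficient. Hence $1,\tau,\dots,\tau^{r-1}$ is an $A[t]$-basis of $M_\phi$. The tensor product therefore has the $A$-basis $t^n(\tau^i\otimes\tau^j)$, with $n\ge0$, $0\le i<r$ and $0\le j<\ell$. Give this element weight $n+i/r+j/\ell$.

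For $u+v=n$, the tensor $\tau^{ur+i}\otimes\tau^{v\ell+j}$ is a unit times this element, plus terms of smaller weight. As $u$ runs from $0$ to $n$, the difference of the two exponents increases in steps of $r+\ell$. It starts below $r$ and ends above $-\ell$, so it lies in $(-\ell,r]$ exactly once. By triangularity, the $\tau^i\otimes\tau^j$ with $i,j\ge0$ and $-\ell<i-j\le r$ form an $A$-basis. This is the first claim.

The relation $\phi_t\otimes1=1\otimes\phi_t$ expresses $1\otimes\tau^r-\tau^r\otimes1$ as an $A$-combination of the listed antisymmetric elements. So the $2r$ listed eigenvectors have the same $A$-span as the first basis, and they form another basis. ∎

Since $(t-\theta)m$ has no constant term for $m$ in either factor, $(\partial E_t-\theta)^2=0$. Thus these bases do define $t$-modules.

**Lemma 3.**

*(i) The polynomial $P^\vee_{\phi,f}$ has coefficients in $K$ and is independent of $\mathfrak l$. Its roots satisfy*
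$$\alpha_1\cdots\alpha_r=\chi_\phi(f)/f,\qquad |\alpha_i|=|f|^{-1/r}.$$

*(ii) For $E=\phi\otimes\psi$, $\mathrm{Sym}^2\phi$ and $\bigwedge^2\phi$, the roots of $P^\vee_{E,f}$ are respectively the $\alpha_i\beta_j$, the $\alpha_i\alpha_j$ with $i\le j$, and the $\alpha_i\alpha_j$ with $i<j$.*

*Proof.* Let $a$ be a power of $\mathfrak l$. For an $\mathbb F_q[t]/a$-module $V$, write $V^*=\mathrm{Hom}_{\mathbb F_q}(V,\mathbb F_q)$. Taking the coefficient of $t^{\deg a-1}$ identifies the $\mathbb F_q[t]/a$-linear dual of $V$ with $V^*$.

Extend the motives to $k=\overline K$ or $k=\overline{\mathbb F}_f$, where $\mathbb F_f=A/f$. Consider the evaluation map
$$M_\phi/aM_\phi=k[\tau]/k[\tau]\phi_a\longrightarrow \mathrm{Hom}_{\mathbb F_q}(\phi[a],k)=k\otimes_{\mathbb F_q}\phi[a]^*.\tag{4}$$
The additive polynomial $\phi_a$ is separable, and every class on the left has a representative of smaller degree. So (4) is injective. Both sides have dimension $r\deg a$, so it is bijective. It respects $t$, the Galois action, and $\tau$, which acts on the right-hand side through $k$.

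(ii) Take $k=\overline K$. Let $W=\phi[a]^*\otimes_{\mathbb F_q[t]}\psi[a]^*$, or the appropriate eigenspace of the flip when $\psi=\phi$. Tensoring two copies of (4) gives
$$M_E/aM_E\cong k\otimes_{\mathbb F_q}W.$$
A point of $E[a]$ is a $k[\tau]$-linear map $M_E/aM_E\to k$. This is the same as an $\mathbb F_q$-linear map $W\to\mathbb F_q$. Hence $E[a]^*\cong W$ as Galois modules. This holds for every power $a$ of $\mathfrak l$, which gives the stated characteristic polynomials.

(i) Take $k=\overline{\mathbb F}_f$, and let $d=\deg f$. The polynomial $\phi_a$ has unit leading coefficient and is separable modulo $f$. So $\phi[a]$ is unramified at $f$, reduction is bijective on it, and Frobenius becomes $x\mapsto x^{q^d}$.

Under (4), the transpose of this map is $m\mapsto m\tau^d$. Its matrix $N$ over $\mathbb F_f[t]$ is given by
$$\tau^{i+d}=\sum_{j=0}^{r-1}N_{ij}\cdot\tau^j\qquad(0\le i<r).\tag{5}$$
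So the characteristic polynomial of Frobenius on $\phi[a]$ is $\det(T-N)$ modulo $a$. Taking $\deg a$ large shows that $\det(T-N)$ has coefficients in $\mathbb F_q[t]$ and is the characteristic polynomial on the Tate module. With $t$ renamed $\theta$, its roots are the $\alpha_i^{-1}$.

Left multiplication by $\tau$ acts on the basis $1,\dots,\tau^{r-1}$ by a companion matrix $\Gamma$, whose determinant is $(-1)^{r+1}(t-\bar\theta)/\kappa_r$. We have $N=\Gamma^{(d-1)}\cdots\Gamma^{(1)}\Gamma$, where $(i)$ raises coefficients to the power $q^i$ and fixes $t$. Since $\prod_{i<d}(t-\bar\theta^{q^i})=f(t)$,
$$\det N=f(t)/\chi_\phi(f).$$

The nonzero summands in (5) have distinct $\tau$-degrees, so $r\deg N_{ij}+j\le i+d$. Every principal minor of size $h$ thus has degree at most $hd/r$. Hence every eigenvalue has degree at most $d/r$. Their product has degree $d$, so equality holds for each. ∎

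## 4. Proof of Theorem A

Fix $f$ and write Lemma 1 as
$$D^{-1}=(1-Z)^{-1}\sum_{\lambda_n=0}c_\lambda s_\lambda(x).$$
Only even total degrees occur. Multiply the part of degree $2j$ by $f^{-js}$. Then substitute $(x,y)=(\beta,\alpha)$ for (a) and (b), and $x=\alpha$ for (c) and (d). By Lemma 3, everything converges and the left side becomes the Euler factor of $L(E^\vee,s)$.

Only partitions with at most $r$ parts contribute. They correspond bijectively to $r$-tuples of powers of $f$ through $a_i=f^{\lambda_i-\lambda_{i+1}}$. By (1), Lemma 3(i) and the definition of $\mu_\phi$,
$$s_\lambda(\alpha)=\frac{\chi_\phi(a_r)\mu_\phi(a_1,\dots,a_{r-1})}{\pi(\mathbf a)},\qquad f^{|\lambda|}=\nu(\mathbf a),$$
and similarly for $\beta$. The four cases now read as follows.

| | Condition on $\mathbf a$ | Summand | $Z$ becomes |
|---|---|---|---|
| (a) | $a_r=1$ | $s_\lambda(\alpha)s_\lambda(\beta)\nu(\mathbf a)^{-s}$ | $\chi_\phi(f)\chi_\psi(f)f^{-rs-2}$ |
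| (b) | none | $s_\lambda(\alpha)s_\lambda(\beta)\nu(\mathbf a)^{-s}$ | $0$ |
| (c) | $a_r=1$, all $a_i$ squares | $s_\lambda(\alpha)\nu(\mathbf a)^{-s/2}$ | $\chi_\phi(f)^2f^{-rs-2}$ |
| (d) | $a_r=1$, $a_i=1$ for odd $i$ | $s_\lambda(\alpha)\nu(\mathbf a)^{-s/2}$ | $\chi_\phi(f)f^{-rs/2-1}$ for even $r$, else $0$ |

After replacing $a_i$ by $a_i^2$ in (c), these give exactly the Euler factors at $f$ of the right sides in Theorem A.

Finally, $|s_\lambda(\alpha)|\le|f|^{-|\lambda|/r}$ and $|s_\lambda(\beta)|\le1$. By multiplicativity, the term indexed by $\mathbf a$ in each series of the theorem has absolute value at most $|\pi(\mathbf a)|^{-1/r}$. The terms lie in $K$ and tend to $0$. So each series converges unconditionally in $K_\infty$ and equals its Euler product. The same holds for the zeta factors. Multiplying over $f$ proves the theorem. ∎

**The misprint in (d).** Take $\phi_t=\theta+(\theta^{q-1}-1)\tau^2+\tau^3$. For $f=\theta-\xi$, the $\alpha_i^{-1}$ are the roots of $T^3+(\xi^{q-1}-1)T^2-f$. Hence $\mu_\phi(1,f)=1-\xi^{q-1}$. Since $|\mu_\phi(1,a)/a|\le|a|^{-2/3}$, part (d) gives
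$$L(({\textstyle\bigwedge^2}\phi)^\vee,s)=1+\theta^{-1-s}+\text{smaller terms}.$$
The printed series is this function evaluated at $2s$, which is different for every $s\ge1$.

## 5. Special values

For a finite $\mathbb F_q[t]$-module $V$, let $[V]\in A_+$ be the characteristic polynomial of $t$ on $V$, evaluated at $\theta$.

**Fang's class formula** [F, Thm. 1.10]. *Let $E$ be a $t$-module of dimension $e$ over $A$ whose motive is free of finite rank over $A[t]$. Let $K_\infty$ act on $K_\infty^e$ by the continuous extension of $\theta\mapsto\partial E_t$. Then $A^e$ and $U=\{v\in K_\infty^e:\mathrm{Exp}_E(v)\in A^e\}$ are $A$-lattices, the module $H(E)=E(K_\infty)/(E(A)+\mathrm{Exp}_E(K_\infty^e))$ is finite, and*
$$\prod_f\frac{[\mathrm{Lie}\,E(\mathbb F_f)]}{[E(\mathbb F_f)]}=\mathrm{Reg}_E\,[H(E)].$$
*Here $\mathrm{Reg}_E$ is the determinant of a basis of $U$ relative to a basis of $A^e$, scaled to have leading coefficient $1$.*

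**Theorem B.** *For $E=\phi\otimes\psi$, $\mathrm{Sym}^2\phi$ and $\bigwedge^2\phi$,*
$$L(E^\vee,0)=\mathrm{Reg}_E\,[H(E)].$$
*Moreover, $\mathrm{Reg}_{\phi\otimes\phi}=\mathrm{Reg}_{\mathrm{Sym}^2\phi}\,\mathrm{Reg}_{\bigwedge^2\phi}$.*

Setting $s=0$ in Theorem A and dividing by the nonzero zeta factors now gives Huang's four special value formulas. He proved the factorization of regulators for $r=2$ and $\deg\kappa_1\le1$. Here it holds in every rank, with no degree condition.

*Proof.* Let $M$ be the motive of $E$ over $\mathbb F_f$. It is free of finite rank over $\mathbb F_q[t]$, and $\tau$ is linear over this ring.

Every class in $M/(\tau-1)M$ or $M/\tau M$ is represented by a constant vector. With $\mathrm{Tr}=\mathrm{Tr}_{\mathbb F_f/\mathbb F_q}$, the pairings $\mathrm{Tr}(m(x))$ and $\mathrm{Tr}(\partial m\cdot x)$ therefore identify these quotients with $E(\mathbb F_f)^*$ and $\mathrm{Lie}\,E(\mathbb F_f)^*$. So, up to $\mathbb F_q^\times$ and with $t$ renamed $\theta$,
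$$\frac{[E(\mathbb F_f)]}{[\mathrm{Lie}\,E(\mathbb F_f)]}=\det\nolimits_{\mathbb F_q(t)}(1-\tau^{-1})=\det\nolimits_{\mathbb F_f(t)}(1-\tau^{-d})=\prod_\omega(1-\omega).$$

For the middle equality, $M\otimes_{\mathbb F_q}\mathbb F_f$ splits into $d$ summands which $\tau$ permutes cyclically, and one of them is $M$. For the last, $\tau^d$ acts by the tensor product, symmetric square or alternating square of the matrices (5).

Both ends of the display are $1$ plus terms of negative degree, so the constant is $1$. Fang's formula gives the first claim. The second holds because Lemma 2 gives $\phi\otimes\phi\cong\mathrm{Sym}^2\phi\oplus\bigwedge^2\phi$ over $A$. ∎

The local computation above is standard in the theory of $L$-series of motives; compare [CGL, §1.4].

## 6. Logarithms and regulators in rank two

Let $\phi_t=\theta+b\tau+c\tau^2$, with $b\in A$ and $c\in\mathbb F_q^\times$. Put $\delta=t-\theta$. As before, $(m)$ denotes the $q^m$-th power twist fixing $t$. Let $B_m,C_m\in K(t)$ be the solutions of
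$$\delta^{(m)}u_m=b^{(m-1)}u_{m-1}+cu_{m-2}\qquad(m\ge1)\tag{6}$$
with $(B_{-1},B_0)=(0,1)$ and $(C_{-1},C_0)=(1,0)$. The $B_m$ are the functions of El-Guindy and Papanikolas [EP].

For $z=(z_1,\dots,z_4)$, put $h(z)=(\delta z_1+bz_3)/c+z_4$ and
$$\langle u,v\rangle(z)=\sum_{m\ge0}\Big(u_mv_m\,h(z)^{(m)}+u_{m-1}v_m\,z_2^{q^m}+u_mv_{m-1}\,z_3^{q^m}\Big).$$
Set $F=\langle B,B\rangle$, $G_2=\langle C,B\rangle$ and $G_3=\langle B,C\rangle$.

**Theorem C.**

*(a) We have*
$$\mathrm{Log}_{\phi\otimes\phi}=\big(c\,\partial_tF,\ G_2,\ G_3,\ F-\tfrac bcG_3\big)\big|_{t=\theta}.$$
*Setting $z_2=z_3$ and deleting the repeated coordinate gives $\mathrm{Log}_{\mathrm{Sym}^2\phi}$. Also*
$$\mathrm{Log}_{\bigwedge^2\phi}(w)=\sum_{m\ge0}(B_mC_{m-1}-B_{m-1}C_m)\big|_{t=\theta}\,w^{q^m}.$$

*(b) For every $b$, $\mathrm{Reg}_{\bigwedge^2\phi}=\mathrm{Log}_{\bigwedge^2\phi}(1)$.*

*(c) If $\deg b\le1$, then $\mathrm{Reg}_{\mathrm{Sym}^2\phi}=\det J$. The columns of $J$ are the values of $(-c\,\partial_\theta F,\,G_3,\,F)|_{t=\theta}$ at $z=(1,0,0,0)$, $(0,1,1,0)$ and $(0,0,0,1)$.*

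These are Huang's formulas in compact form. Indeed, (6) gives $C_m=cB_{m-1}^{(1)}/\delta^{(1)}$ for $m\ge0$. His matrix $\mathbf L_m$ is then the coefficient of $z^{(m)}$ in $(c\,\partial_tF,G_2,G_3,F)|_{t=\theta}$. His matrix $M$ is $J$ with $\theta/c$ times the third column subtracted from the first.

*Proof.* (a) In the basis of Lemma 2, $w=(\phi\otimes\phi)_t(z)$ is given by
$$\begin{aligned}w_1&=\theta z_1+bz_3+cz_4,& w_2&=\theta z_2+bz_1^q+cz_3^q,\\ w_3&=\theta z_3+bz_1^q+cz_2^q,& w_4&=\theta z_4+bz_3^q+cz_1^{q^2}.\end{aligned}$$
Therefore
$$h(w)-th(z)=c^{-1}\big(-\delta^2z_1+b^2z_1^q+c^2z_1^{q^2}\big)+b(z_2^q+z_3^q).$$

Write $\tilde u_m$ for the right side of (6). For $m\ge1$, the coefficients of $z_1^{q^m}$, $z_2^{q^m}$ and $z_3^{q^m}$ in $\langle u,v\rangle(w)-t\langle u,v\rangle(z)$ are
$$c^{-1}\big(\tilde u_m\tilde v_m-(\delta^{(m)})^2u_mv_m\big),\qquad u_{m-1}(\tilde v_m-\delta^{(m)}v_m),\qquad v_{m-1}(\tilde u_m-\delta^{(m)}u_m).$$
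For $m=1$ this uses $u_{-1}v_{-1}=0$, which holds for our three pairs. All these coefficients vanish by (6), and $z_4$ does not occur. What remains is
$$F(w)=tF(z)-\delta^2z_1/c,\qquad G_i(w)=tG_i(z)-\delta z_i.$$

So the proposed series $\mathcal L$ satisfies $\mathcal L(w)=\partial(\phi\otimes\phi)_t\,\mathcal L(z)$, and its linear term is $z$. These two properties characterize the logarithm.

The summand $\mathrm{Sym}^2\phi$ is the subspace $z_2=z_3$, with coordinates $(z_1,z_2,z_4)$. The projection to $\bigwedge^2\phi$ is $(z_2-z_3)/2$. The other two formulas follow.

For (b) and (c) we use the following criterion; compare [Ge]. Let $E$ be one of our modules, with standard vectors $e_i$. Suppose that the coefficients of $\mathrm{Log}_E$ tend to $0$. Suppose also that the determinant $\Delta$ of the vectors $\mathrm{Log}_E(e_i)$, relative to a basis of the lattice $A^e$, satisfies $|\Delta-1|<1$. Then $\mathrm{Reg}_E=\Delta$.

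Indeed, $\mathrm{Exp}_E$ is entire, so $\mathrm{Exp}_E\circ\mathrm{Log}_E$ is the identity on the closed unit ball. That ball and $A^e$ together generate $K_\infty^e$, so $H(E)=0$. By Theorem B, $\mathrm{Reg}_E=L(E^\vee,0)$, which is $1$ plus terms of negative degree. The $\mathrm{Log}_E(e_i)$ lie in $U$, so $\Delta/\mathrm{Reg}_E\in A$. This quotient must therefore be $1$.

(b) The formulas for $w$ give $(\bigwedge^2\phi)_t=\theta-c\tau$. Its logarithm has coefficients $c^m/\prod_{i=1}^m(\theta^{q^i}-\theta)$, so the criterion applies.

(c) Let a prime denote $d/d\theta$. An element $x\in K_\infty$ acts on $K_\infty^3$ by $v\mapsto xv+x'(bv_2+cv_3,0,0)$. So the $e_i$ form a basis of the lattice $A^3$, and $v$ has coordinates $(v_1-bv_2'-cv_3',\,v_2,\,v_3)$. For $v=\mathrm{Log}_{\mathrm{Sym}^2\phi}(e_i)$, part (a) and the chain rule turn these coordinates into
$$\big(-c\,\partial_\theta F+b'G_3,\ G_3,\ F-\tfrac bcG_3\big)\big|_{t=\theta}.$$
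Thus $\Delta=\det J$, provided the series converge.

Use the total degree in $t$ and $\theta$. Induction in (6) gives $\deg B_m,\deg C_m\le1-q^m$ for $m\ge0$. At each of our three points $z$, the $m$-th terms of $F$ and $G_3$ therefore have degree at most $2-q^m$ for $m\ge1$. At the third point they have degree at most $2-2q^m$.

All denominators are products of factors $t-\theta^{q^j}$ with $j\ge1$. So these bounds survive differentiation and the substitution $t=\theta$. This proves convergence and shows that the coefficients of the logarithm tend to $0$.

Since $q\ge3$, the matrix $J$ differs from its $m=0$ part
$$\begin{pmatrix}1&-b'&0\\0&1&0\\0&b/c&1\end{pmatrix}$$
by entries of negative degree, and of degree at most $-4$ in the last column. Hence $|\det J-1|<1$, and the criterion applies. ∎

## References

[A] G. W. Anderson, *t-motives*, Duke Math. J. 53 (1986), 457–502.

[B] D. M. Bressoud, *Elementary proofs of identities for Schur functions and plane partitions*, Ramanujan J. 4 (2000), 69–80.

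[CG] X. Caruso and Q. Gazda, *Computation of classical and v-adic L-series of t-motives*, arXiv:2401.12618.

[CGL] X. Caruso, Q. Gazda and A. Lucas, *Class formulas for effective Anderson motives*, arXiv:2609.17321.

[CL] X. Caruso and A. Leudière, *Algorithms for computing norms and characteristic polynomials on general Drinfeld modules*, arXiv:2307.02879.

[EP] A. El-Guindy and M. A. Papanikolas, *Identities for Anderson generating functions for Drinfeld modules*, Monatsh. Math. 173 (2014), 471–493.

[F] J. Fang, *Special L-values of abelian t-modules*, J. Number Theory 147 (2015), 300–325.

[G] E.-U. Gekeler, *On finite Drinfeld modules*, J. Algebra 141 (1991), 187–203.

[Ge] O. Gezmiş, *Special values of Goss L-series attached to Drinfeld modules of rank 2*, J. Théor. Nombres Bordeaux 33 (2021), 511–552.

[H] W.-C. Huang, *Tensor products of Drinfeld modules and convolutions of Goss L-series*, arXiv:2308.06340; Doc. Math. (2025), DOI 10.4171/DM/1042.

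[Ha] Y. Hamahata, *Tensor products of Drinfeld modules and v-adic representations*, Manuscripta Math. 79 (1993), 307–327.

[HP] W.-C. Huang and M. A. Papanikolas, *Convolutions of Goss and Pellarin L-series*, arXiv:2206.14931.

[HY] L.-C. Hsia and J. Yu, *On characteristic polynomials of geometric Frobenius associated to Drinfeld modules*, Compositio Math. 122 (2000), 261–280.

[M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[T] T. Takahashi, *Good reduction of elliptic modules*, J. Math. Soc. Japan 34 (1982), 475–487.
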